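\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prb}[thm]{Problem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{sta}{Claim}[thm]
\newtheorem{cas}{Case}
\renewcommand{\theenumi}{{\rm(\roman{enumi})}}
\renewcommand{\labelenumi}{\theenumi}
\newcommand{\NP}{\mathcal{NP}}
\DeclareMathOperator{\cost}{cost}

\begin{document}
\title{On the Problem of Recognizing\\Seymour Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A connected graph $G$ is a \emph{Seymour graph} if, for every even set $T$ of vertices, the minimum size of a $T$-join equals the maximum number of disjoint $T$-cuts. Seymour showed that series-parallel graphs and bipartite graphs have this property. In 1997, Ageev, Kostochka and Szigeti~\cite{aks97} placed the recognition of Seymour graphs in co-$\NP$. Whether it is in $\mathcal P$, or even in $\NP$, has remained unsolved.

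\smallskip

We prove that recognizing Seymour graphs is co-$\NP$-complete. This holds even for graphs that become bipartite when two edges are deleted. (If one edge suffices, the graph is always Seymour.)

\smallskip

Ageev, Benchetrit, Seb\H{o} and Szigeti~\cite{abss11} showed that a graph is non-Seymour precisely when contractions of odd cycles and of stars can turn it into a graph that contains a bi-subdivision of $K_4$. In analogy with a result of Lucchesi, Carvalho, Kothari and Murty~\cite{lckm18} on nonsolid bricks, we also show that a bounded number of star contractions always suffices. Consequently, Seymour graphs of bounded treewidth can be recognized in linear time.
\end{abstract}

\tableofcontents

\section{Background and Preliminaries}

\subsection{Seymour Graphs}

Our graphs have no loops, but may have multiple edges. For a set $X$ of vertices, $\partial(X)$ is the set of edges with just one end in $X$, and $N[X]$ consists of $X$ and all neighbours of its vertices.

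Let $G$ be a connected graph and let $T\subseteq V(G)$ have even cardinality. A \emph{$T$-join} is the edge set of a subgraph whose vertices of odd degree are exactly those of $T$. A \emph{$T$-cut} is a cut $\partial(X)$ with $|X\cap T|$ odd. Every $T$-join meets every $T$-cut. Hence the minimum size $\tau(G,T)$ of a $T$-join is at least the maximum number $\nu(G,T)$ of pairwise disjoint $T$-cuts. The graph $G$ is a \emph{Seymour graph} if equality holds for every $T$. The smallest non-Seymour graph is $K_4$, in which $\tau=2$ and $\nu=1$ when $T$ is the whole vertex set.

Seymour proved that series-parallel graphs~\cite{seym77} and bipartite graphs~\cite{seym81} belong to this class, and applied the latter result to plane multicommodity flows. Ageev~\cite{agee99} showed that a largest family of disjoint cuts in a Seymour graph can be found in polynomial time.

\subsection{Subdivisions of $K_4$ and of the Prism}

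A \emph{bi-subdivision} of a graph is a subdivision in which every edge becomes a path of odd length. We write $\overline{C_6}$ for the triangular prism. A connected graph with at least one edge is \emph{matching covered} if each of its edges lies in a perfect matching.

\begin{thm}[Lov\'asz~\cite{lova83}]\label{thm:lovasz}
Every nonbipartite matching covered graph contains a bi-subdivision of $K_4$ or of $\overline{C_6}$.
\end{thm}

Here and below, `contains' means `has as a subgraph'. Two wider classes of subdivisions arise in the study of $T$-joins. An \emph{odd $K_4$} is a subdivision of $K_4$ in which all four triangles become odd cycles. An \emph{odd prism} is a subdivision of $\overline{C_6}$ in which the triangles become odd cycles and the quadrilaterals become even cycles.

\begin{thm}[Gerards~\cite{gera92}]\label{thm:gerards}
A connected graph that contains neither an odd $K_4$ nor an odd prism is a Seymour graph.
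\end{thm}

In particular, if one vertex meets all odd cycles, then the graph is Seymour. The condition of Gerards is not necessary. An exact condition was conjectured by Seb\H{o} and proved by Ageev, Kostochka and Szigeti; see also~\cite{agko00}.

\begin{thm}[\cite{aks97}]\label{thm:aks}
A connected graph is non-Seymour if and only if, for some $T$, it has a minimum $T$-join $F$ and two cycles, each with exactly half of its edges in $F$, whose union is an odd $K_4$ or an odd prism.
\end{thm}

\subsection{Contractions}

\subsubsection{Cycle steps and star steps}

When we contract a set of vertices, we discard loops and keep multiple edges. Thus every edge of the new graph is an edge of the old one. We use two kinds of \emph{steps}.
\begin{itemize}
\item A \emph{cycle step} contracts the vertex set of an odd cycle. The vertices of that cycle are the \emph{members} of the step.
\item A \emph{star step} contracts a vertex, its \emph{centre}, together with all neighbours of that vertex, its \emph{leaves}.
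\end{itemize}

A graph is \emph{factor-critical} if the deletion of any one vertex leaves a graph with a perfect matching. The odd ear decomposition theorem of Lov\'asz may be phrased as follows.

\begin{prp}[\cite{lova72}]\label{prp:critical}
A graph is factor-critical if and only if cycle steps can reduce it to a single vertex.
\end{prp}

A \emph{factor-contraction} of $G$ contracts a set $N[X]$, where $G[X]$ is factor-critical. It can be carried out by cycle steps that shrink $X$ to a vertex, followed by a star step centred at that vertex. We rely on the following theorem of Ageev, Benchetrit, Seb\H{o} and Szigeti. (They call bi-subdivisions `even subdivisions', and they call the graphs obtained by steps `stoc-minors'.)

\begin{thm}[\cite{abss11}]\label{thm:abss}
For a connected graph $G$, the following are equivalent:
\begin{enumerate}
\item $G$ is not a Seymour graph;
\item some sequence of factor-contractions turns $G$ into a graph that contains a bi-subdivision of $K_4$ or of $\overline{C_6}$;
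\item some sequence of steps turns $G$ into a graph that contains a bi-subdivision of $K_4$.
\end{enumerate}
\end{thm}

We call a sequence as in (iii) a \emph{certificate} for $G$. It may be empty.

\subsubsection{Parts and ports}

Let $G=G_0,G_1,\dots,G_r$ be the graphs produced by a sequence of steps. We identify each vertex of each $G_j$ with the set of vertices of $G$ that it represents, and call this set a \emph{part}. Every part induces a connected subgraph of $G$. A \emph{port} of a part $K$ is a vertex of $K$ that has a neighbour outside $K$. If $K$ is created by a star step, then all its ports lie in the leaves of that step.

\begin{lem}[Lemma on Even Paths]\label{lem:even}
Any two ports of a part $K$ are joined by a path of even length in $G[K]$.
\end{lem}
\begin{proof}
We use induction on $|K|$, allowing paths of length zero. Let $|K|>1$ and consider the step that creates $K$. If the two ports lie in the same one of the parts merged by this step, apply the induction hypothesis to that part.

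Otherwise, the two parts containing them are joined by an even path of merged parts: an arc of the odd cycle in a cycle step, and a path of length two through the centre in a star step. By the induction hypothesis, the edges of this path can be linked to one another, and to the two given ports, by even paths inside the parts that it visits.
\end{proof}

In the same way, any path of $G_j$ may be \emph{lifted} to a path of $G$ of the same parity, with prescribed ports of its two end parts as its ends.

\subsection{The Recognition Problem}

Each of Theorems~\ref{thm:aks} and~\ref{thm:abss} supplies a short proof that a given graph is non-Seymour. Thus recognition is in co-$\NP$. Neither theorem supplies a short proof that a graph is Seymour, and they leave the following problem open.

\begin{prb}\label{prb:seymour}
Can Seymour graphs be recognized in polynomial time? Does their recognition belong to $\NP$?
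\end{prb}

Middendorf and Pfeiffer~\cite{mipf93} showed that deciding whether $\nu(G,T)=\tau(G,T)$ for one given set $T$ is $\NP$-complete. This does not settle Problem~\ref{prb:seymour}, which concerns all sets $T$ at once. Our Main Theorem~(\ref{thm:main}) answers both questions in the negative, unless $\mathcal P=\NP$ in the first case and unless $\NP=\mbox{co-}\NP$ in the second.

\subsection{Splicing and Dead-Ends}

Theorem~\ref{thm:stars} is modelled on a result of Lucchesi, Carvalho, Kothari and Murty~\cite{lckm18} on nonsolid bricks. Replacing a vertex of degree three by a triangle is known as \emph{splicing with $K_4$}. Starting from $K_4$, it yields $\overline{C_6}$, the bicorn, the tricorn, and infinitely many other graphs. By following an obstruction back through contractions, those authors showed that, apart from the Petersen graph, only the three graphs just named are needed as obstructions to solidity. They then showed that, among nonplanar bricks, the obstructions other than $\overline{C_6}$ are dead-ends.

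Splicing is relevant here because undoing a cycle step may splice a bi-subdivision of $K_4$ with another $K_4$. In Section~\ref{sec:stars} we show that a bounded depth of such splicings is again enough. In Section~\ref{sec:solution} we construct graphs in which a bi-subdivision of $K_4$ could arise in three positions, and we show that two of them are dead-ends. Following the third back through the contractions yields a satisfying assignment of a formula. The two sections may be read independently.

\section{Certificates with Few Star Steps}\label{sec:stars}

\begin{thm}\label{thm:stars}
Every connected non-Seymour graph has a certificate with at most $4\cdot 3^6$ star steps.
\end{thm}

We have not tried to optimize the constant.

\begin{proof}
Let $G$ be such a graph. Take a sequence of factor-contractions as in Theorem~\ref{thm:abss}(ii), and carry out each of them by cycle steps followed by a star step. If the subgraph obtained is a bi-subdivision of $\overline{C_6}$, contract one of its two subdivided triangles. This gives a certificate $\Sigma$, whose last graph contains a bi-subdivision $H$ of $K_4$.

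Throughout this proof, `part' means a part of $\Sigma$. A part is \emph{complete} if it is a singleton or is created by a star step. By the choice of $\Sigma$, the leaves of every star step are complete.

\begin{lem}\label{lem:leaf}
Let $x$ be a port of a complete part $L$, and let $S$ be a nonempty set of ports of $L$. Then $G[L]$ has an even path that starts at $x$, ends in $S$, and has just one vertex in $S$.
\end{lem}
\begin{proof}
We use induction on $|L|$. We may assume that $L$ is created by a star step. Its centre $Z$ contains no port of $L$. Let $L'$ be the leaf containing $x$. If $L'$ meets $S$, apply the induction hypothesis to $L'$.

Otherwise, let $L''$ be a leaf that meets $S$. Lifting the path $L'ZL''$ gives an even path from $x$ to a port $x''$ of $L''$, with no other vertex in $L''$. Continue it by the path that the induction hypothesis provides for $L''$, $x''$ and $S\cap L''$.
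\end{proof}

An \emph{even tripod} consists of three paths of even length, its \emph{legs}, that start at a common vertex, its \emph{hub}, and are otherwise disjoint. Legs may have length zero. A sequence of steps is \emph{confined} to a set $K\subseteq V(G)$ if it merges only vertices of $K$. Sequences confined to disjoint sets do not affect each other, and so may be performed one after the other.

A \emph{frame} $F=(K;x_1,x_2,x_3)$ is a part $K$ with three ports, not necessarily distinct, called its \emph{terminals}. Consider the sequences of steps on $G$, confined to $K$, after which the image of $K$ contains an even tripod whose legs end at the images of $x_1,x_2,x_3$. The steps of $\Sigma$ that build $K$ form one such sequence. Let $\cost(F)$ be the least number of star steps in such a sequence.

A frame $F'=(K';x'_1,x'_2,x'_3)$ \emph{precedes} $F$ if $K'$ is a proper subset of $K$ and $G[K]$ has paths $Q_i$ from $x'_i$ to $x_i$, for $i=1,2,3$, such that the sets $V(Q_i)-x'_i$ are disjoint from each other and from $K'$. The parities of their lengths form a vector in $\mathbb Z_2^3$, the \emph{shift}. Precedence is transitive, and shifts add when the paths are concatenated. Appending the paths $Q_i$ to the legs of a tripod shows that
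\begin{equation}\label{eq:shift}
\cost(F)\le\cost(F')\quad\mbox{whenever $F'$ precedes $F$ with shift zero.}
\end{equation}

\begin{lem}\label{lem:descent}
Every frame $F=(K;x_1,x_2,x_3)$ with $|K|>1$ is preceded by a frame $F'$ such that
\[
\cost(F)\le\max\{3\cost(F'),\ \cost(F')+1\}.
\]
\end{lem}
\begin{proof}
Consider the step that creates $K$. Among the parts that it merges, let $K_i$ be the one containing $x_i$.

\setcounter{cas}{0}
\begin{cas}
The parts $K_1,K_2,K_3$ are not all distinct.
\end{cas}
Let $K_1=K_2$, say. If $K_3=K_1$, take $F':=(K_1;x_1,x_2,x_3)$. Otherwise, lift an even path of merged parts from $K_1$ to $K_3$. We obtain an even path from a port $x'_3$ of $K_1$ to $x_3$, with no other vertex in $K_1$. Take $F':=(K_1;x_1,x_2,x'_3)$. In either event the shift is zero and \eqref{eq:shift} applies.

\begin{cas}
The parts $K_1,K_2,K_3$ are distinct members of a cycle step.
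\end{cas}
They divide the odd cycle into three arcs. Let $F_i$ be the frame on $K_i$ whose $i$th terminal is $x_i$ and whose $j$th terminal, for $j\ne i$, is the vertex at which the arc towards $K_j$ leaves $K_i$. Lifting the two arcs at $K_i$ shows that $F_i$ precedes $F$. If both of these arcs are even, the shift is zero and we are done.

Since the cycle is odd, we may thus assume that all three arcs are odd. Perform optimal sequences for $F_1$, $F_2$ and $F_3$, and lift the arcs through their internal members. We obtain an odd cycle through the three hubs, together with three disjoint even paths from this cycle to the images of $x_1,x_2,x_3$. (This is the splicing with $K_4$.) One cycle step now gives an even tripod. Hence $\cost(F)\le\sum_i\cost(F_i)$, and we take for $F'$ a frame $F_i$ of largest cost.

\begin{cas}
The parts $K_1,K_2,K_3$ are distinct leaves of a star step.
\end{cas}
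Let $Z$ be the centre, and choose $x'_i\in Z$ with a neighbour in $K_i$. By Lemma~\ref{lem:even}, the frame $F':=(Z;x'_1,x'_2,x'_3)$ precedes $F$. Perform an optimal sequence for $F'$. The image of $Z$ now contains an even tripod whose $i$th leg ends at a vertex with a neighbour in $K_i$, for each $i$. Allowing further cycle steps confined to $Z$, choose such a tripod with as few edges as possible. Let $v$ be its hub.

The hub is not adjacent to any vertex at distance two or more along a leg. Indeed, if that distance were odd, the edge would give a shorter even leg. If it were even, the edge would close an odd cycle, and contracting that cycle would give a shorter even leg. By minimality, moreover, $v$ has a neighbour in $K_i$ only if the $i$th leg has length zero.

Perform the star step centred at $v$, and let $v^*$ be the new vertex. This step is confined to $K$, because $N[Z]\subseteq K$. If the $i$th leg had positive length, it loses exactly one edge and $K_i$ is untouched. Extend this leg by an edge into $K_i$, and then by an even path in $K_i$ to $x_i$. If the $i$th leg had length zero, apply Lemma~\ref{lem:leaf} to $K_i$, $x_i$ and the set of neighbours of $v$ in $K_i$. In either event we obtain an even path from $v^*$ to the image of $x_i$. These three paths form an even tripod, and so $\cost(F)\le\cost(F')+1$.
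\end{proof}

\begin{lem}\label{lem:cost}
Every frame has cost at most $3^6$.
\end{lem}
\begin{proof}
Given a frame $F$, repeated use of Lemma~\ref{lem:descent} gives frames $F_0,F_1,\dots,F_k=F$, each preceding the next as in that lemma, where the part of $F_0$ is a singleton. Thus $\cost(F_0)=0$. Let $p_j\in\mathbb Z_2^3$ be the sum of the shifts from $F_0$ to $F_j$. If $i<j$ and $p_i=p_j$, then $\cost(F_j)\le\cost(F_i)$ by~\eqref{eq:shift}.

Hence the largest cost seen so far can increase only when $p_j$ takes a new value. This happens for at most seven indices $j\ge1$. Each increase is from some $a$ to at most $\max\{3a,a+1\}$. The successive maxima are therefore at most $0,1,3,\dots,3^6$.
\end{proof}

Each of the four branch vertices of $H$ is a part, and the ends in it of its three edges in $H$ make it a frame. Starting from $G$, perform optimal sequences for these four frames. Lift the six paths of $H$ through their internal parts, and attach the legs of the four tripods. The result is a bi-subdivision of $K_4$, obtained with at most $4\cdot3^6$ star steps.
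\end{proof}

\begin{cor}\label{cor:treewidth}
For each fixed $k$, Seymour graphs can be recognized in linear time among graphs of treewidth at most $k$.
\end{cor}
\begin{proof}
For $A\subseteq E(G)$, let $G_A$ be obtained by contracting each component of the graph $(V(G),A)$. By Proposition~\ref{prp:critical}, a run of cycle steps amounts to the contraction of disjoint factor-critical subgraphs. Put $r:=8\cdot3^6+1$. By Theorems~\ref{thm:abss} and~\ref{thm:stars}, $G$ is non-Seymour if and only if there are edge sets $\emptyset=A_0\subseteq\dots\subseteq A_r$ such that:
\begin{enumerate}
\item each $G_{A_j}$, $j\ge1$, arises from $G_{A_{j-1}}$ by one star step or by contracting disjoint factor-critical subgraphs (possibly none); and
\item $G_{A_r}$ contains a bi-subdivision of $K_4$.
\end{enumerate}
In monadic second-order logic with edge sets, one can express that two vertices lie in the same component of $(V(G),A)$, and hence speak of $G_A$. One can also express factor-criticality, and that a path has odd length (it has a perfect matching). As $r$ is a constant, the whole condition is a single sentence. The assertion follows from the theorems of Courcelle~\cite{cour90} and Bodlaender~\cite{bodl96}, by which any fixed such sentence can be tested in linear time on graphs of bounded treewidth.
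\end{proof}

\section{Solution of Problem~\ref{prb:seymour}}\label{sec:solution}

Although few star steps are ever needed, it is hard to choose the odd cycles that must be contracted before them. This difficulty appears already with two star steps.

\begin{thm}[{\sc Main Theorem}]\label{thm:main}
Deciding whether a connected graph is a Seymour graph is co-$\NP$-complete. This remains so for simple graphs $G$ such that:
\begin{enumerate}
\item the deletion of two edges makes $G$ bipartite;
\item all but two vertices of $G$ have degree at most seven; and
\item every matching covered subgraph of $G$ is bipartite.
\end{enumerate}
\end{thm}

By Theorem~\ref{thm:gerards}, a graph that can be made bipartite by deleting one edge is Seymour. So the number of edges in (i) is best possible.

\subsection{Separated pairs of paths}

We begin with a standard encoding of satisfiability by two nonadjacent paths; compare Bienstock~\cite{bien91}. Let $\varphi$ be an instance of 3-SAT with $n\ge1$ variables and $m\ge1$ clauses. Define a graph $\Gamma$, whose vertex set is the disjoint union of two sets $B_1$ and $B_2$, as follows.
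\begin{itemize}
\item The graph $\Gamma[B_1]$ consists of vertices $a_0,\dots,a_n$ and of $2n$ internally disjoint paths. For each of the two literals $\ell$ of the $j$th variable, there is a path $R_\ell$ from $a_{j-1}$ to $a_j$. The number of its internal vertices is one more than the number of occurrences of the opposite literal $\overline{\ell}$ in $\varphi$.
\item The graph $\Gamma[B_2]$ has vertices $b_0,\dots,b_m$ and an isolated vertex $q$. In addition, for each occurrence of a literal in the $k$th clause, it has a vertex adjacent to $b_{k-1}$ and $b_k$.
\item The vertices that represent the occurrences of a literal $\ell$ are joined to distinct internal vertices of $R_{\overline{\ell}}$, by one edge each. The vertex $q$ is joined to $a_n$.
\end{itemize}

Put $s_1:=a_0$, $t_1:=a_n$, $s_2:=b_0$ and $t_2:=b_m$. A \emph{separated pair} consists of paths $P_1$ and $P_2$, where $P_i$ joins $s_i$ to $t_i$ in $\Gamma[B_i]$, such that no edge of $\Gamma$ has one end in each.

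\begin{prp}\label{prp:sat}
The graph $\Gamma$ has a separated pair if and only if $\varphi$ is satisfiable.
\end{prp}
\begin{proof}
The choices of $P_1$ correspond to the truth assignments, a literal $\ell$ being true when $P_1$ uses $R_\ell$. The choices of $P_2$ correspond to the ways of selecting one literal occurrence in each clause. No edge joins the two paths precisely when every selected literal is true.
\end{proof}

\subsection{The construction}

To obtain the graph $G_\varphi$, subdivide every edge of $\Gamma$ once, and add two new adjacent vertices $c$ and $d$. Then, for $i=1,2$, add four new vertices:
\begin{itemize}
\item a vertex $y_i$, joined to every vertex of $B_i$;
\item a vertex $u_i$, joined to $y_i$ and $s_i$;
\item a vertex $w_i$, joined to $t_i$ and $c$;
\item a vertex $z_i$, joined to $y_i$ and $d$.
\end{itemize}
Colour the vertices of $B_1\cup B_2\cup\{c,z_1,z_2\}$ white, and all other vertices black. The following properties are immediate.

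\begin{prp}\label{prp:colours}
The graph $G_\varphi$ is simple and connected. Moreover:
\begin{enumerate}
\item $y_1u_1$ and $y_2u_2$ are the only edges whose ends have the same colour;
\item every white vertex other than $c$ is adjacent to $y_1$ or $y_2$;
\item every black vertex has a white neighbour other than $c$;
\item every black vertex other than $y_1$, $y_2$ and $d$ has degree two.\qed
\end{enumerate}
\end{prp}

\begin{lem}\label{lem:forward}
If $\Gamma$ has a separated pair, then $G_\varphi$ has a certificate.
\end{lem}
\begin{proof}
Let $(P_1,P_2)$ be a separated pair. The subdivision of $P_i$ has even length, so together with the path $t_iy_iu_is_i$ it forms an odd cycle $C_i$. The set $Y_i:=N[V(C_i)]$ consists of $B_i$, the vertices $y_i,u_i,w_i,z_i$, and the vertices that subdivide edges of $\Gamma$ with an end in $P_i$. As the pair is separated, $Y_1$ and $Y_2$ are disjoint. Each can be contracted by a cycle step followed by a star step.

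In the resulting graph, $Y_i$ is joined to $c$ and $d$ by the edges $w_ic$ and $z_id$. The vertex that subdivides $t_1q$ lies in $Y_1$, while $q$ lies in $Y_2$. Hence $Y_1$, $Y_2$, $c$ and $d$ are pairwise adjacent.
\end{proof}

\subsection{The dead-ends}

We now show that every certificate is essentially of the kind just described.

\begin{lem}\label{lem:backward}
If $G_\varphi$ has a certificate, then that certificate includes a star step, and $\Gamma$ has a separated pair.
\end{lem}
\begin{proof}
Let $G_\varphi=G_0,G_1,\dots,G_r$ be the graphs produced by the certificate, and let $H$ be a bi-subdivision of $K_4$ in $G_r$. A part is a \emph{pole} if it contains $y_1$ or $y_2$, and is \emph{ordinary} otherwise. Let $Y_i$ be the vertex of $G_r$ that contains $y_i$, and put $D^*:=\{c,d,w_1,w_2\}$. The argument below treats the indices $1$ and $2$ alike.

\begin{sta}\label{sta:colours}
All ports of an ordinary part have the same colour, which we call the colour of the part. Every black ordinary part is a singleton or is $D^*$. Every white ordinary part other than $\{c\}$ contains a neighbour of $y_1$ or of $y_2$.
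\end{sta}
\begin{proof}
This holds in $G_0$, by Proposition~\ref{prp:colours}(ii). Suppose that it holds in $G_{j-1}$. By Proposition~\ref{prp:colours}(i), adjacent ordinary parts of $G_{j-1}$ have opposite colours. So every odd cycle of $G_{j-1}$ passes through a pole. A new ordinary part can therefore be created only by a star step whose centre $K$ and whose leaves are all ordinary. Its ports lie in the leaves, and have the colour opposite to that of $K$.

Suppose that $K$ is white. As $K$ is adjacent to no pole, $K=\{c\}$. The leaves are black and do not contain $c$, so they are singletons. Thus the new part is $D^*$.

Suppose that $K$ is black. The new part is white and contains $N[K]$. By Proposition~\ref{prp:colours}(iii) and (ii), it contains a neighbour of $y_1$ or of $y_2$.
\end{proof}

We say that $y_i$ \emph{fires} at a step if that step is a star step whose centre contains $y_i$. If $y_i$ ever fires, then all its neighbours lie in $Y_i$. In particular, $B_i\cup\{z_i\}\subseteq Y_i$.

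\begin{sta}\label{sta:entry}
Let $x\in\{w_1,w_2,z_1,z_2\}$. Let $x'$ be its neighbour in $\{c,d\}$, and let $x''$ be its other neighbour. Suppose that, in $G_r$, the vertex $x$ lies in a pole but $x'$ does not. Then the step at which $x$ first enters a pole is a star step whose centre contains $x''$.
\end{sta}
\begin{proof}
Just before that step, $x$ lies in an ordinary part $K$, and $x'\notin K$. If $x=z_i$, then $K$ contains neither neighbour of $x$, so $K=\{x\}$. If $x=w_i$, then $x$ is a black port of $K$ and $K\ne D^*$, so again $K=\{x\}$, by Claim~\ref{sta:colours}.

Since $x$ has degree two, a cycle step with member $\{x\}$ would merge $x$ with $x'$. So would a star step centred at $\{x\}$ or at the part containing $x'$. The only remaining possibility is the one asserted.
\end{proof}

The six paths of $H$ that correspond to the edges of $K_4$ are its \emph{segments}. A segment is \emph{plain} if none of its vertices, including its ends, is a pole. Segments have odd length, so the ends of a plain segment have opposite colours.

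By Claim~\ref{sta:colours} and Proposition~\ref{prp:colours}(iv), a black ordinary branch vertex of $H$ must be $\{d\}$ or $D^*$. As both sets contain $d$, \emph{at most one ordinary branch vertex of $H$ is black}. We record the edges leaving these two sets:
\[
\partial(\{d\})=\{dc,\ dz_1,\ dz_2\},\qquad
\partial(D^*)=\{w_1t_1,\ w_2t_2,\ dz_1,\ dz_2\}.
\]

\begin{sta}\label{sta:fires}
Suppose that a segment leaves a black ordinary branch vertex by the edge $dz_i$. Then this segment contains $Y_i$. If, in addition, $Y_i$ is a branch vertex, then $y_i$ fires.
\end{sta}
\begin{proof}
The part of $G_r$ containing $z_i$ is connected and avoids $d$. So it is either $Y_i$ or $\{z_i\}$. In the former case the segment contains $Y_i$, and $y_i$ fires by Claim~\ref{sta:entry}. In the latter case the segment continues along $z_iy_i$, and reaches $Y_i$ after two edges. As the segment has odd length, $Y_i$ is then not a branch vertex.
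\end{proof}

The four subdivided triangles of $H$ are odd cycles, so each of them contains a pole. A branch vertex lies on three of them, and any other vertex of $H$ lies on two. Hence $Y_1\ne Y_2$, and both poles lie in $H$. There are three positions to consider.

\setcounter{cas}{0}
\begin{cas}
Neither pole is a branch vertex.
\end{cas}
To meet all four triangles, the poles must lie on disjoint segments. The other four segments are plain and form a cycle through the four branch vertices. Two of those vertices are then black, a contradiction.

\begin{cas}
Exactly one pole, say $Y_1$, is a branch vertex.
\end{cas}
Then $Y_2$ is internal to a segment of the triangle that avoids $Y_1$. The other two segments of that triangle are plain. Their common end $D$ is black, since otherwise both of their other ends would be black.

By Claim~\ref{sta:fires}, neither of these plain segments leaves $D$ by $dz_1$ or $dz_2$. So $D=D^*$, and they leave it by $w_1t_1$ and $w_2t_2$. In particular, $t_1$ lies in an ordinary part of $G_r$, and so $y_1$ never fires.

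The third segment at $D$ ends at $Y_1$ and avoids $Y_2$. By Claim~\ref{sta:fires}, it leaves $D$ by $dz_1$, and $y_1$ fires. This is a contradiction.

\begin{cas}
Both poles are branch vertices.
\end{cas}
The segment joining the other two branch vertices is plain. Let $D$ be its black end and $W$ its white end.

Suppose that $D=D^*$. By Claim~\ref{sta:fires}, we may assume that the plain segment leaves $D$ by $w_1t_1$. Then $y_1$ never fires, so $dz_1\notin E(H)$ by the same claim. Therefore both $w_2t_2$ and $dz_2$ are edges of $H$, and $y_2$ fires. But then both edges join $D$ to $Y_2$, which is impossible in a subdivision of $K_4$.

Thus $D=\{d\}$, and $H$ contains all three edges at $d$. By Claim~\ref{sta:fires}, both $y_1$ and $y_2$ fire. In particular, the certificate includes a star step. All neighbours of $y_1$ and $y_2$ lie in poles of $G_r$, so $W=\{c\}$ by Claim~\ref{sta:colours}. Hence $H$ contains $cw_1$ and $cw_2$. Since $t_i\in Y_i$, the part of $G_r$ containing $w_i$ is $Y_i$ or $\{w_i\}$. The latter would give a segment of length two. We conclude that $w_i\in Y_i$ for $i=1,2$.

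Let $Z_i$ be the centre of the first step at which $y_i$ fires. Then $N[Z_i]\subseteq Y_i$.

\begin{sta}\label{sta:ports}
Both $y_i$ and $t_i$ are ports of $Z_i$.
\end{sta}
\begin{proof}
As neither $c$ nor $d$ lies in $Y_i$, neither $w_i$ nor $z_i$ lies in $Z_i$. It therefore suffices to show that $t_i\in Z_i$.

After the first firing of $y_i$, its part contains $z_i$ and $t_i$. A second firing would absorb $d$, so $y_i$ fires only once. By Claim~\ref{sta:entry}, the vertex $w_i$ first enters a pole at a star step whose centre contains $t_i$. This step does not come before the firing, since $w_i\in Y_i\setminus Z_i$ and the two poles are never merged. It does not come after the firing, since it would then be a second firing. So it is the firing itself, and $t_i\in Z_i$.
\end{proof}

By the Lemma on Even Paths, $G_\varphi[Z_i]$ has an even path $Q_i$ from $y_i$ to $t_i$. Its ends have opposite colours, so it uses $y_1u_1$ or $y_2u_2$. As $y_{3-i}\notin Z_i$, the path $Q_i$ begins with $y_iu_is_i$.

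The remainder of $Q_i$, from $s_i$ to $t_i$, avoids $y_1$, $y_2$, $c$ and $d$. It therefore also avoids the vertices $u_j$, $w_j$ and $z_j$, each of which has only one neighbour outside these four. Thus it is the subdivision of a path $P_i$ of $\Gamma$. Since $B_{3-i}\subseteq Y_{3-i}$, the path $P_i$ lies in $\Gamma[B_i]$.

Finally, if an edge of $\Gamma$ joined $P_1$ to $P_2$, then the vertex subdividing it would lie in $N[Z_1]\cap N[Z_2]\subseteq Y_1\cap Y_2=\emptyset$. Hence $(P_1,P_2)$ is a separated pair.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A certificate for a graph $G$ has fewer than $|V(G)|$ steps. Given the final bi-subdivision of $K_4$, it can be checked in polynomial time. So the problem is in co-$\NP$, by Theorem~\ref{thm:abss}.

The graph $G_\varphi$ can be built from $\varphi$ in polynomial time. By Proposition~\ref{prp:sat} and Lemmas~\ref{lem:forward} and~\ref{lem:backward}, it has a certificate if and only if $\varphi$ is satisfiable. By Theorem~\ref{thm:abss}, it is thus a Seymour graph if and only if $\varphi$ is unsatisfiable.

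Property (i) follows from Proposition~\ref{prp:colours}(i). For (ii), the vertices $b_k$ have degree at most seven in $G_\varphi$, and all others except $y_1$ and $y_2$ have degree at most five. For (iii), suppose that $G_\varphi$ has a nonbipartite matching covered subgraph. By Theorem~\ref{thm:lovasz}, it contains a bi-subdivision of $K_4$ or of $\overline{C_6}$. Then either the empty sequence or a single cycle step is a certificate, contrary to Lemma~\ref{lem:backward}.
\end{proof}

Theorem~\ref{thm:aks} yields, by exhaustive search, a recognition algorithm that runs in time $2^{O(|E(G)|)}$. Under the Exponential Time Hypothesis, 3-SAT cannot be solved in time $2^{o(n+m)}$~\cite{ipz01}. Since $G_\varphi$ has $O(n+m)$ edges, we have a matching lower bound.

\begin{cor}
If the Exponential Time Hypothesis holds, then Seymour graphs cannot be recognized in time $2^{o(|E(G)|)}$.\qed
\end{cor}

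The graphs $G_\varphi$ are in general nonplanar, and their maximum degree is unbounded. We do not know the complexity of recognizing Seymour graphs among planar graphs, or among graphs of bounded degree.

\end{document}
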